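\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}[proposition]{\textbf{Lemma}}
\newtheorem{corollary}[proposition]{\textbf{Corollary}}
\newtheorem{theorem}[proposition]{\textbf{Theorem}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{\textbf{Definition}}
\newtheorem{remark}[proposition]{\textbf{Remark}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\gf}{\mathfrak g}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\sM}{\mathcal M}
\newcommand{\sT}{\mathcal T}
\newcommand{\sG}{\mathcal G}
\newcommand{\sS}{\mathcal S}
\newcommand{\sP}{\mathcal P}
\newcommand{\sH}{\mathcal H}
\newcommand{\Mst}{\mathcal M^{\rm st}}
\newcommand{\Msp}{\mathcal M^{\rm sp}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
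\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Lie}{\operatorname{Lie}}

\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\begin{document}
\title[Global geometry of the Nahm--Schmid moduli space]{The global complex geometry\\ of the Nahm--Schmid moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the natural map from the Nahm--Schmid moduli space of a compact Lie group $G$ to ${\rm T}^*G^\C$, which was known to be an isomorphism near the zero section. For groups of type~A we show that it embeds the whole principal component of the hypersymplectic locus. For arbitrary $G$ it embeds the set of solutions with spacelike gauge orbit. We also find the optimal bound on the Higgs field at the endpoints which guarantees a solution of the real equation, and prove that there are infinitely many solutions whenever the Higgs field is semisimple and not central.
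\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The anti-self-duality equations on $\R^4$, reduced to an interval, become Nahm's equations in Euclidean signature and the Nahm--Schmid equations in signature $(2,2)$. Both systems consist of a complex equation and a real equation. For a compact structure group $G$, the solutions of the complex equation modulo framed complex gauge transformations form the manifold ${\rm T}^*G^\C\cong G^\C\times\gf^\C$. Forgetting the real equation therefore defines a map $\Phi$ from the framed moduli space to ${\rm T}^*G^\C$.

For Nahm's equations $\Phi$ is a bijection. This was proved by Kronheimer \cite{Kro}, following Donaldson \cite{Don}, and it makes ${\rm T}^*G^\C$ hyperk\"ahler. The proof rests on the convexity of a functional, and that convexity is lost in split signature. The Nahm--Schmid moduli space $\sM$ is a hypersymplectic quotient in the sense of Hitchin \cite{Hit}. It was studied by Matsoukas \cite{Mat} and by Bielawski, Rom\~ao and R\"oser, whose main result is the following.

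\begin{theorem}[{\cite[Theorems 3.4 and 3.14, Corollary 3.24]{BRR}}]\label{old}
The manifold $\sM$ is diffeomorphic to $G\times\gf^3$, and the complement $\sM^0$ of its degeneracy locus is hypersymplectic. The map $\Phi$ is an isomorphism of complex symplectic manifolds from some neighbourhood of $\{T_2=T_3=0\}$ in $\sM^0$ onto some neighbourhood of the zero section.
\end{theorem}

These neighbourhoods come from the implicit function theorem, as do those obtained by R\"oser \cite{Roe} for the harmonic map equations. In \cite[\S3.5]{BRR} the authors ask which complex orbits contain a solution of the real equation, and how far the solution is unique. We know of no global result on this question; the later paper \cite{Tha} deals with the ${\rm SU}(1,1)$-symmetry of $\sM$.

Let $\Mst$ be the \emph{principal component} of $\sM^0$, that is, the connected component containing $\{T_2=T_3=0\}$. Write points of ${\rm T}^*G^\C$ as pairs $(g,\beta_0)$, and let $\kappa$ be the length of the longest root of $\gf$. We prove the following.
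\begin{itemize}
\item[(A)] If all simple ideals of $\gf$ are of type A, for instance if $G={\rm U}(n)$ or ${\rm SU}(n)$, then $\Phi$ maps \emph{all} of $\Mst$ isomorphically onto a domain in ${\rm T}^*G^\C$, and it is injective even on the closure of $\Mst$. For arbitrary $G$ the same holds for the open set $\Msp\subset\Mst$ of solutions with spacelike gauge orbit (Theorem \ref{thmA}).
\item[(B)] For every $G$, the domain $\Phi(\Msp)$ contains the tube
$$\kappa^2\max\bigl(|\beta_0|^2,|\Ad_g\beta_0|^2\bigr)<\max_{z>0}\,8z^2\sech^2z=3.5138\ldots$$
Every larger tube of this form contains an orbit with no solution at all. Theorem \ref{thmB} gives the optimal condition on the pair $(|\beta_0|,|\Ad_g\beta_0|)$.
\item[(C)] For every $G$, every $g\in G^\C$ and every non-central semisimple $\beta_0$, the fibre $\Phi^{-1}(g,\beta_0)$ is infinite (Theorem \ref{thmC}).
\end{itemize}
Thus a generic complex orbit contains infinitely many solutions, and in type A at most one of them lies in the principal component. We do not know whether $\Msp=\Mst$ outside type A.

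The model for (A) and (B) is the scalar Bratu--Gelfand problem $\ddot y+\ee^y=0$, where stable solutions are unique by the maximum principle \cite{Bra,Dup}. For (A) we replace that argument by an exact identity, which relates a complex one-parameter group of gauge transformations to the corresponding unitary one. For (C) we use perturbation from symmetry \cite{BB,Rab}, in the form devised by Bolle \cite{Bol} for two-point problems in $\R^n$. The estimate which this method requires comes here from the Lax form of the equations.

Section 2 fixes notation. Section 3 treats the principal component and contains the proofs of (A) and (B). In Section 4 we pass to a variational problem on the symmetric space $G\backslash G^\C$ and establish the Palais--Smale condition. Section 5 is devoted to the solutions outside the principal component, and ends with the questions that remain open.

\section{The Nahm--Schmid equations}

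Let $G$ be a compact, connected, non-abelian Lie group with an invariant inner product $\langle\cdot,\cdot\rangle$ on $\gf$. We extend it to a Hermitian inner product on $\gf^\C$, with norm $|\cdot|$. For $X,Y\in\gf$ put $(X+\ii Y)^*=-X+\ii Y$, and let $(\cdot,\cdot)$ be the invariant complex bilinear form with $(Z,Z^*)=|Z|^2$. If $\kappa$ is the length of the longest root, then
$$|[X,Z]|\le\kappa|X||Z|\qquad(X\in\gf\cup\ii\gf,\ Z\in\gf^\C).$$
For ${\rm U}(n)$ with the trace norm, $\kappa^2=2$. We fix a faithful representation $G\subset{\rm U}(n)$. Norms written $\|\cdot\|$, without a subscript, are $L^2$-norms on $[0,1]$.

Let $\mathcal A$ be the affine space of $C^1$ maps $\sT=(T_0,T_1,T_2,T_3):[0,1]\to\gf^4$, with the indefinite metric
$$\|X\|^2_{2,2}=\|X_0\|^2+\|X_1\|^2-\|X_2\|^2-\|X_3\|^2.$$
Put $D=\frac{\dd}{\dd t}+\ad T_0$, $\alpha=T_0-\ii T_1$ and $\beta=T_2+\ii T_3$. The \emph{Nahm--Schmid equations} are the complex and the real equation
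\begin{equation}\label{NS}
\dot\beta+[\alpha,\beta]=0,\qquad \mu(\sT):=DT_1+[T_2,T_3]=0.
\end{equation}
The group $\sG^\C=C^2([0,1],G^\C)$ acts by
$$u.(\alpha,\beta)=(u\alpha u^{-1}-\dot uu^{-1},\,u\beta u^{-1})$$
and preserves the complex equation. Its subgroup $\sG=C^2([0,1],G)$ preserves both equations and the metric. The subscript $00$ indicates the subgroups with $u(0)=u(1)=1$, and $\sM$ is the set of solutions of \eqref{NS} modulo $\sG_{00}$.

Given a solution, let $k$ satisfy $\dot k=-\alpha k$ and $k(0)=1$. Then $\beta=\Ad_k\beta(0)$, and
$$\Phi(\sT)=(k(1),\beta(0))\in G^\C\times\gf^\C.$$
Two solutions have the same image exactly when they lie in the same $\sG_{00}^\C$-orbit.

A unique $u\in\sG$ with $u(0)=1$ transforms $T_0$ to zero; it replaces $k$ by $uk$. In this gauge, with $H=\ii T_1$, we have
\begin{equation}\label{red}
\dot H=-\tfrac12[\beta,\beta^*],\qquad\dot\beta=[H,\beta],\qquad\dot k=Hk.
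\end{equation}
The quantity
\begin{equation}\label{N}
N^2=\tfrac12|H|^2+\tfrac14|\beta|^2
\end{equation}
is conserved. We note that $|[\beta,\beta^*]|=2|[T_2,T_3]|\le\kappa|\beta|^2$.

We use the following facts from \cite[\S3]{BRR}. The element $u(1)^{-1}$ and the values $T_1(0),T_2(0),T_3(0)$ define the diffeomorphism $\sM\cong G\times\gf^3$. The set $\sM^0$ consists of the solutions for which
$$\Delta_\sT=D^2+(\ad T_1)^2-(\ad T_2)^2-(\ad T_3)^2$$
is injective on $\Lie(\sG_{00})$. On $\sM^0$, the map $\Phi$ is holomorphic for the complex structure $I$ and pulls the canonical symplectic form back to $\omega_I^\C=\omega_S+\ii\omega_T$.

\begin{lemma}\label{local}
For $\sT\in\mathcal A$ and $\psi\in\Lie(\sG_{00})$ we have
$$\frac{\dd}{\dd s}\Big|_{s=0}\mu(\ee^{\ii s\psi}.\sT)=\Delta_\sT\psi.$$
The differential of $\Phi$ at a point of $\sM$ is invertible if and only if the point lies in $\sM^0$.
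\end{lemma}
\begin{proof}
The infinitesimal action of $\ii\psi$ is $Y^\psi=([\psi,T_1],D\psi,-[\psi,T_3],[\psi,T_2])$. Substituting it into the linearisation of $\mu$ gives the formula.

If a tangent vector is killed by $\dd\Phi$, then $\delta\beta(0)=0$ and $\delta k\,k^{-1}$ vanishes at both endpoints. Modulo the $\sG_{00}$-orbit the vector is therefore some $Y^\psi$, and the linearised real equation says that $\Delta_\sT\psi=0$. Conversely, a non-zero $\psi\in\ker\Delta_\sT$ gives a vector $Y^\psi\in\ker\dd\Phi$. It is non-zero on $\sM$, because it changes $T_1(0)$ by $\dot\psi(0)\ne0$. Finally, both manifolds have dimension $4\dim G$.
\end{proof}

\section{The principal component}

\subsection{Stable and spacelike solutions}
We measure the $\sG_{00}$-orbit of $\sT\in\mathcal A$ in two ways. Its tangent vectors have squared length
$$Q_\sT(\psi)=-\int_0^1\langle\Delta_\sT\psi,\psi\rangle\,\dd t=\|\dot\psi+[\alpha,\psi]\|^2-\|[\beta,\psi]\|^2,\qquad\psi\in\Lie(\sG_{00}).$$
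Its chords have squared length
$$\rho_\sT(u)=\|u.\sT-\sT\|^2_{2,2},\qquad u\in\sG_{00}^\circ,$$
where $\sG_{00}^\circ$ is the identity component of $\sG_{00}$.

\begin{definition}
A solution $\sT$ is \emph{stable} if $Q_\sT$ is positive definite. It is \emph{spacelike} if there is an $\epsilon>0$ such that
$$\rho_\sT(u)\ge\epsilon\,\|u.T_0-T_0\|^2\qquad\text{for all }u\in\sG^\circ_{00}.$$
The corresponding subsets of $\sM$ are denoted $\Mst$ and $\Msp$.
\end{definition}

Both notions are invariant under $\sG$, and under the action of ${\rm SO}(1,2)$ on $(T_1,T_2,T_3)$. We may thus assume that $T_0=0$, in which case $\|u.T_0-T_0\|=\|\dot u\|$. Stability means that the lowest Dirichlet eigenvalue of $-\Delta_\sT$ is positive, or equivalently that $Q_\sT(\psi)\ge\epsilon\|\dot\psi\|^2$ for some $\epsilon>0$. By density, these inequalities extend to $H^1$ maps. With $d$ the bi-invariant distance on $G$, we have
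\begin{equation}\label{chord}
|\Ad_uZ-Z|\le\kappa\,d(u,1)\,|Z|\qquad(u\in G,\ Z\in\gf^\C),
\end{equation}
as one sees by integrating along a shortest geodesic.

\begin{lemma}\label{scalar}
Let $\sT$ be a solution, and suppose that for some $\epsilon>0$
$$\int_0^1\bigl(\dot f^2-\kappa^2|\beta|^2f^2\bigr)\dd t\ge\epsilon\|\dot f\|^2\qquad\text{for all }f\in H^1_0([0,1],\R).$$
Then $\sT$ is spacelike. This applies in particular if $\kappa^2\sup|\beta|^2<\pi^2$.
\end{lemma}
\begin{proof}
Take $T_0=0$ and $f=d(u,1)$, so that $|\dot f|\le|\dot u|$. We may assume $\epsilon\le1$. Discarding the $T_1$-term and using \eqref{chord}, we get
$$\rho_\sT(u)\ge\|\dot u\|^2-(1-\epsilon)\|\dot f\|^2\ge\epsilon\|\dot u\|^2.$$
The last assertion follows from Wirtinger's inequality.
\end{proof}

For ${\rm U}(n)$, the last condition is the one under which \cite[Proposition 3.15]{BRR} proves non-degeneracy.

\begin{proposition}\label{star}
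We have $\Msp\subset\Mst$. Each of the two sets has the form $G\times\Omega$, with $\Omega\subset\gf^3$ open and star-shaped. Moreover $\Mst$ is the connected component of $\sM^0$ which contains $\{T_2=T_3=0\}$.
\end{proposition}
\begin{proof}
Taking $u=\ee^{r\psi}$ and letting $r\to0$ gives the inclusion. The product form follows from $\sG$-invariance, and we take $T_0=0$ from now on.

The lowest eigenvalue of $-\Delta_\sT$ depends continuously on $\sT$, so $\Mst$ is open and closed in $\sM^0$. Since $d(u(t),1)\le\|\dot u\|$, inequality \eqref{chord} gives
$$|\rho_\sT(u)-\rho_{\sT'}(u)|\le\kappa^2\|\dot u\|^2\sum_{j=1}^3\|T_j-T_j'\|\,\|T_j+T_j'\|.$$
Hence $\Msp$ is open.

Multiplying the initial values by $s\in(0,1]$ produces the solution $\sT'(t)=s\sT(st)$. Let $u_s(t)=u(t/s)$ on $[0,s]$ and $u_s=1$ on $[s,1]$. Then $\rho_{\sT'}(u)=s\rho_\sT(u_s)$ and $\|\dot u\|^2=s\|\dot u_s\|^2$, and likewise for $Q$. By Lemma \ref{scalar}, all solutions with $\beta=0$ are spacelike. Thus both sets $\Omega$ are star-shaped about $0$, and $\Mst$ is connected.
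\end{proof}

In type A the infinitesimal condition implies the global one.

\begin{proposition}\label{typeA}
If every simple ideal of $\gf$ is isomorphic to some $\su(m)$, then $\Msp=\Mst$.
\end{proposition}
\begin{proof}
Let $\sT$ be stable, with $T_0=0$. An element of $\sG^\circ_{00}$ lifts to a loop in the universal cover of $G$, which is a product of a vector space and of groups ${\rm SU}(m)$. Both $Q_\sT$ and $\rho_\sT$ split accordingly, and on the vector space $\rho_\sT(u)=\|\dot u\|^2$. It remains to treat $G={\rm SU}(m)$, where after scaling $|\cdot|$ is the trace norm.

Since $u.T_0-T_0=-\dot uu^{-1}$ and $uT_ju^{-1}-T_j=-[T_j,u]u^{-1}$, we have
$$\rho_\sT(u)=\|\dot u\|^2+\|[T_1,u]\|^2-\|[T_2,u]\|^2-\|[T_3,u]\|^2.$$
Write $u-1=\psi_1+\ii\psi_2+f\cdot1$, with $\psi_1,\psi_2\in\su(m)$ and $f\in\C$. All three vanish at the endpoints, and
$$\rho_\sT(u)=Q_\sT(\psi_1)+Q_\sT(\psi_2)+m\|\dot f\|^2.$$
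The same decomposition gives $\|\dot u\|^2=\|\dot\psi_1\|^2+\|\dot\psi_2\|^2+m\|\dot f\|^2$, so $\sT$ is spacelike.
\end{proof}

\subsection{Complex structures}
Our substitute for convexity is the next lemma. It involves the positive function
$$w(r)=\frac\pi8\,\frac{\cosh(\pi r/2)}{\sinh^2(\pi r/2)},\qquad r>0.$$
Integrating by parts in the classical formula $\tanh\lambda=\int_0^\infty\frac{\sin r\lambda}{\sinh(\pi r/2)}\,\dd r$ yields
\begin{equation}\label{levy}
\lambda\tanh\lambda=4\int_0^\infty(1-\cos r\lambda)\,w(r)\,\dd r,\qquad\lambda\in\R.
\end{equation}
This is the L\'evy--Khintchine representation of $\lambda\tanh\lambda$; see \cite{PY}.

\begin{lemma}\label{identity}
Let $\sT\in\mathcal A$, $\psi\in\Lie(\sG_{00})$ and $\sT'=\ee^{\ii\psi}.\sT$. Then
\begin{equation}\label{key}
\int_0^1\langle\psi,\mu(\sT)-\mu(\sT')\rangle\,\dd t=\int_0^\infty\bigl(\rho_\sT(\ee^{r\psi})+\rho_{\sT'}(\ee^{r\psi})\bigr)\,w(r)\,\dd r.
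\end{equation}
If $\psi\ne0$, then $\rho_\sT(\ee^{r\psi})\to+\infty$ as $r\to\infty$.
\end{lemma}
\begin{proof}
Put $p=\dot\psi+[\alpha,\psi]$ and $q=[\beta,\psi]$. For $z\in\C$, the gauge transformation $\ee^{z\psi}$ commutes with $\psi$. It therefore replaces $(p,q)$ by $\Ad_{\ee^{z\psi}}(p,q)$, and
\begin{equation}\label{flowz}
\frac{\dd}{\dd z}\,\ee^{z\psi}.(\alpha,\beta)=-\Ad_{\ee^{z\psi}}(p,q).
\end{equation}
For each $t$ the operator $\ad(\ii\psi(t))$ is self-adjoint on $\gf^\C$. Let $p_\lambda(t)$ and $q_\lambda(t)$ be the components of $p(t)$ and $q(t)$ in its $\lambda$-eigenspace. Define a finite signed measure $\nu$ on $\R$, with compact support, by
$$\int F\,\dd\nu=\int_0^1\sum_\lambda F(\lambda)\bigl(|p_\lambda(t)|^2-|q_\lambda(t)|^2\bigr)\dd t.$$
For $\sT^s=\ee^{\ii s\psi}.\sT$ with $s$ real, we obtain $Q_{\sT^s}(\psi)=\int\ee^{2s\lambda}\dd\nu$. By Lemma \ref{local}, the left side of \eqref{key} equals
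$$\int_0^1Q_{\sT^s}(\psi)\,\dd s=\int(1+\ee^{2\lambda})\,\frac{\tanh\lambda}{2\lambda}\,\dd\nu(\lambda).$$
On the other hand, $\Ad_{\ee^{r\psi}}$ acts on the $\lambda$-eigenspace by $\ee^{-\ii r\lambda}$. Integrating \eqref{flowz} from $z=\ii s$ to $z=\ii s+r$ gives
$$\rho_{\sT^s}(\ee^{r\psi})=\int\ee^{2s\lambda}\,\frac{2(1-\cos r\lambda)}{\lambda^2}\,\dd\nu(\lambda).$$
In both formulae the quotients are extended continuously to $\lambda=0$. Now \eqref{key} follows from \eqref{levy}. Fubini's theorem applies because $2(1-\cos r\lambda)/\lambda^2\le r^2$ and $r^2w(r)$ is integrable.

For the last assertion, keep only the $p_0$-term in the $\alpha$-component of the chord. This gives
$$\rho_\sT(\ee^{r\psi})\ge r^2\|p_0\|^2-4\|\beta\|^2.$$
Since $\psi(t)\in\ker\ad\psi(t)$, we have $\langle p_0,\psi\rangle=\langle p,\psi\rangle=\frac12\frac{\dd}{\dd t}|\psi|^2$. As $\psi(0)=0$, this vanishes identically only if $\psi=0$.
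\end{proof}

\begin{theorem}\label{thmA}
{\rm(i)} For every $G$, the map $\Phi$ is injective on the closure of $\Msp$. It is an isomorphism of complex symplectic manifolds from $(\Msp,I,\omega_I^\C)$ onto a domain in ${\rm T}^*G^\C$ containing the zero section.

{\rm(ii)} If all simple ideals of $\gf$ are of type {\rm A}, the same holds for the whole principal component $\Mst$ of $\sM^0$. In this case $\dd\Phi$ is singular at every boundary point, so $\Phi$ embeds no larger connected open subset of $\sM$.
\end{theorem}
\begin{proof}
Let $\sT,\sT'$ lie in the closure of $\Msp$, so that $\rho_\sT\ge0$ and $\rho_{\sT'}\ge0$. Suppose that they have the same image. Then $\sT'=v.\sT$ for some $v\in\sG^\C_{00}$. By the polar decomposition, $v=u\ee^{\ii\psi}$ with $u\in\sG_{00}$ and $\psi\in\Lie(\sG_{00})$. Replacing $\sT'$ by $u^{-1}.\sT'$, we may assume that $\sT'=\ee^{\ii\psi}.\sT$.

The left side of \eqref{key} is zero, because both are solutions. The integrand on the right is non-negative, and if $\psi\ne0$ it is positive for large $r$. Hence $\psi=0$, which proves injectivity.

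By Lemma \ref{local} and Proposition \ref{star}, $\Phi$ is a local isomorphism on the connected open set $\Msp$. If $g=\gamma\ee^{H}$ with $\gamma\in G$ and $H\in\ii\gf$, then $(g,0)$ is the image of a solution with $\beta=0$ and constant $H$. This proves (i). Part (ii) follows from Proposition \ref{typeA}, since boundary points of a component of $\sM^0$ are not in $\sM^0$.
\end{proof}

\subsection{The image of the spacelike solutions}
The solutions of $\ddot y+\ee^y=0$ are the functions
\begin{equation}\label{liou}
y_{a,b}(t)=\log\bigl(2a^2\sech^2(at+b)\bigr),\qquad a>0,\ b\in\R.
\end{equation}
Let $\mathcal R$ be the set of pairs $(r_0,r_1)\in[0,\infty)^2$ such that, for some $a>0$ and $b\in\R$,
$$r_0<\sqrt2\,a\sech b\qquad\text{and}\qquad r_1<\sqrt2\,a\sech(a+b).$$
On the diagonal the best choice is $b=-a/2$. So $(r,r)\in\mathcal R$ exactly when $r^2<\max_{z>0}8z^2\sech^2z$, which is Bratu's constant.

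\begin{lemma}\label{subsol}
For a solution with $\beta\ne0$, the function $y=\log(\kappa^2|\beta|^2)$ satisfies $\ddot y+\ee^y\ge0$.
\end{lemma}
\begin{proof}
By \eqref{red},
$$\frac{\dd}{\dd t}|\beta|^2=2([H,\beta],\beta^*),\qquad\frac{\dd^2}{\dd t^2}|\beta|^2=4|[H,\beta]|^2-|[\beta,\beta^*]|^2.$$
The Cauchy--Schwarz inequality gives $\ddot y\ge-|[\beta,\beta^*]|^2/|\beta|^2\ge-\kappa^2|\beta|^2$.
\end{proof}

\begin{theorem}\label{thmB}
{\rm(i)} If $(\kappa|\beta_0|,\kappa|\Ad_g\beta_0|)\in\mathcal R$, then $(g,\beta_0)$ is the image of exactly one point of $\Msp$.

{\rm(ii)} If $r_0,r_1>0$ and $(r_0,r_1)\notin\overline{\mathcal R}$, there is a pair $(g,\beta_0)$ with $\kappa|\beta_0|=r_0$ and $\kappa|\Ad_g\beta_0|=r_1$ which is not in $\Phi(\sM)$.
\end{theorem}
\begin{proof}
(i) Uniqueness is Theorem \ref{thmA}, and we may assume that $\beta_0\ne0$. Choose $\bar y$ of the form \eqref{liou} with $\kappa^2|\beta_0|^2<\ee^{\bar y(0)}$ and $\kappa^2|\Ad_g\beta_0|^2<\ee^{\bar y(1)}$. Let $J$ be the set of $s\in[0,1]$ for which $(g,s\beta_0)$ is the image of a solution with
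\begin{equation}\label{barrier}
\kappa^2|\beta|^2<\ee^{\bar y}\quad\text{on }[0,1].
\end{equation}
We have $0\in J$, and we shall show that $J$ is open and closed.

Any solution satisfying \eqref{barrier} is spacelike. Indeed, if $\beta\neq0$ then $z=\bar y-y$ is positive on $[0,1]$, and Lemma \ref{subsol} gives
\begin{equation}\label{conc}
-\ddot z\ge\ee^{\bar y}-\ee^y\ge\ee^yz.
\end{equation}
For $f\in H^1_0$ it follows that
$$\int_0^1(\dot f^2-\ee^yf^2)\,\dd t\ge\int_0^1\Bigl(\dot f^2+\frac{\ddot z}zf^2\Bigr)\dd t=\int_0^1z^2\Bigl(\frac{\dd}{\dd t}\frac fz\Bigr)^2\dd t\ge\epsilon\|\dot f\|^2,$$
with $\epsilon>0$ depending only on $z$. So Lemma \ref{scalar} applies. In particular $J$ is open, by Lemma \ref{local}.

Next we show that these solutions stay in a compact part of $\sM$. In the gauge $T_0=0$, both $\beta$ and $\dot H$ are bounded by \eqref{barrier}. Let $v\in\C^n$ be a unit eigenvector of $H(0)$ with eigenvalue $\lambda$, and put $\phi=\log|kv|^2$. Then $\phi(0)=0$ and $\dot\phi(0)=2\lambda$. As in Lemma \ref{subsol}, $\ddot\phi\ge-2\|\dot H\|_{\rm op}$. Since $k(1)\in Gg$, we obtain
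$$2\lambda\le\log\|g\|_{\rm op}^2+\sup_t\|\dot H\|_{\rm op}.$$
The dual representation bounds $\lambda$ from below, so $H(0)$ is bounded.

If $s>0$ is a limit point of $J$, then $(g,s\beta_0)$ is therefore the image of a solution with $z=\bar y-y\ge0$. This $z$ is positive at the endpoints and concave by \eqref{conc}. So it is positive everywhere, and $s\in J$. We conclude that $1\in J$.

(ii) Let $\lambda$ be a longest root, $e_\lambda$ a root vector, and $h\in\ii\gf$ the element of the Cartan subalgebra dual to $\lambda$. Thus $[h,e_\lambda]=\kappa^2e_\lambda$ and $[e_\lambda,e_\lambda^*]=|e_\lambda|^2h$. Take $\beta_0=c\,e_\lambda$ and $g=\ee^{\tau h}$, with $c,\tau\in\R$ chosen to give the prescribed norms.

Suppose that there is a solution in this orbit. In the gauge $T_0=0$, put $h_t=\Ad_{k(t)}h$ and $m=(H,h_t)$. Since $[h_t,\beta]=\kappa^2\beta$ and $\dot h_t=[H,h_t]$, we have
$$\dot m=-\tfrac12([\beta,\beta^*],h_t)=-\tfrac12([h_t,\beta],\beta^*)=-\tfrac12\ee^y.$$
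At $t=0$ and $t=1$ the element $k(t)$ lies in $G\exp(\R h)$, so $[\beta,\beta^*]=|\beta|^2h_t$ there. Hence at these two points
$$\dot y=2(H,[\beta,\beta^*])/|\beta|^2=2m.$$
It follows that $\int_0^1(\ddot y+\ee^y)\,\dd t=0$. By Lemma \ref{subsol}, $\ddot y+\ee^y$ vanishes identically. So $y$ is one of the functions \eqref{liou}, and $(r_0,r_1)\in\overline{\mathcal R}$, a contradiction.
\end{proof}

\section{The action functional and the Lax equation}

\subsection{The action functional}
Following Donaldson \cite{Don}, we regard the real equation as the motion of a particle. Let $X=G\backslash G^\C$, with base point $o$ and the symmetric metric defined by $|\cdot|$ on $\ii\gf$. The map $\xi\mapsto G\ee^\xi$ is a diffeomorphism $\ii\gf\to X$, and $G^\C$ acts isometrically on the right. Fix $\beta_0\ne0$ and define the potential
$$W(Gk)=\tfrac14|\Ad_k\beta_0|^2.$$
For an $H^1$ path $x:[0,1]\to X$ put
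$$K(x)=\tfrac12\|\dot x\|^2,\qquad V(x)=\int_0^1W(x)\,\dd t,\qquad\sS=K-V.$$

Lift $x$ to a path $k$ in $G^\C$ such that $v=\dot kk^{-1}$ takes values in $\ii\gf$, and set $\beta=\Ad_k\beta_0$. Then $|\dot x|=|v|$. Vector fields along $x$ become functions $\xi:[0,1]\to\ii\gf$, with covariant derivative $\dot\xi$. The gradient of $W$ becomes $\frac12[\beta,\beta^*]$, so that
\begin{equation}\label{gradW}
|\nabla W|\le2\kappa W.
\end{equation}
The paths from $x_0$ to $x_1$ form a contractible Hilbert manifold $\sP(x_0,x_1)$. It is complete for the metric $\|\dot\xi\|^2$, and $\sS$ is smooth on it; see \cite{Pal} for these foundations.

For an arbitrary path, define $H$ and $\varepsilon=v-H$ by the conditions $\dot H=-\frac12[\beta,\beta^*]$ and $\int_0^1\varepsilon\,\dd t=0$. Then
\begin{equation}\label{pert}
\dot H=-\tfrac12[\beta,\beta^*],\qquad\dot\beta=[H+\varepsilon,\beta].
\end{equation}
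For any variation $\xi$, not necessarily fixing the endpoints,
\begin{equation}\label{dS}
\dd\sS(\xi)=\int_0^1\bigl((v,\dot\xi)+(\dot H,\xi)\bigr)\dd t=\int_0^1(\varepsilon,\dot\xi)\,\dd t+(H,\xi)\Big|_0^1.
\end{equation}
Thus the gradient of $\sS$ on $\sP(x_0,x_1)$ has norm $\|\varepsilon\|$. Comparing \eqref{pert} with \eqref{red}, we see that \emph{the critical points of $\sS$ on $\sP(o,Gg)$ correspond bijectively to the points of $\Phi^{-1}(g,\beta_0)$}. By Lemma \ref{local}, the Hessian at a critical point is $Q_\sT$.

Define $N$ by \eqref{N}. From \eqref{pert} we get $2N\dot N=\frac12(\varepsilon,[\beta,\beta^*])$, and since $W\le N^2$,
\begin{equation}\label{Ndot}
|\dot N|\le\kappa|\varepsilon|\sqrt W\le\kappa|\varepsilon|N.
\end{equation}
Also $\min N\le(\frac12\|H\|^2+V)^{1/2}\le\sqrt K+\|\varepsilon\|+\sqrt V$. Together these give
\begin{equation}\label{Nmax}
\max N\le\sqrt K+\|\varepsilon\|+(1+\kappa\|\varepsilon\|)\sqrt V.
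\end{equation}

\subsection{Solutions with constant spectrum}
For $|\zeta|=1$ consider the $n\times n$ matrices
$$A(\zeta)=\zeta^{-1}\beta+2H+\zeta\beta^*,\qquad B(\zeta)=H+\zeta\beta^*.$$
Then $A=B+B^*$ is Hermitian, and the first two equations in \eqref{red} take the Lax form $\dot A=[B,A]$; compare \cite[\S4.2]{BRR}. Let $\osc(H,\beta)$ be the largest oscillation, over the unit circle, of one of the ordered eigenvalues of $A(\zeta)$. It is continuous and homogeneous of degree one.

The proof of the next lemma uses the factorisation method of Symes \cite{Sym} and the Grassmannian model of loop groups \cite{PS}.

\begin{lemma}\label{iso}
There is a constant $C$ such that every solution of \eqref{red} on $\R$ with $\osc(H(0),\beta(0))=0$ satisfies $\int_\R|\beta|^2\,\dd t\le CN$.
\end{lemma}
\begin{proof}
Write $A_t$ for $A$ at time $t$, and solve $\dot\Gamma=B\Gamma$ with $\Gamma_0=1$. Both $\Gamma_t$ and its inverse are entire in $\zeta$, and $A_t=\Gamma_tA_0\Gamma_t^{-1}$. On the circle,
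$$\frac{\dd}{\dd t}(\Gamma^*\Gamma)=\Gamma^*A_t\Gamma=\Gamma^*\Gamma A_0,$$
so $\Gamma^*\Gamma=\ee^{tA_0}$. Hence $u_t=\Gamma_t\ee^{-tA_0/2}$ is unitary, and $A_t=u_tA_0u_t^{-1}$.

Let these loops act on $L^2(S^1,\C^n)$. Let $\sH_+$ be the Hardy space, and let $\Pi_t$ be the orthogonal projection onto $u_t^{-1}\sH_+=\ee^{tA_0/2}\sH_+$. The operator $(1-\Pi_0)A_t\Pi_0$ sends $f$ to $\zeta^{-1}\beta(t)f(0)$. Conjugating by $u_t$, we find
\begin{equation}\label{HS}
\tr\bigl(\beta(t)\beta(t)^*\bigr)=\|(1-\Pi_t)A_0\Pi_t\|^2_{\rm HS}.
\end{equation}

By hypothesis, the characteristic polynomial of $A_0(\zeta)$ does not depend on $\zeta$. So the operator $A_0$ satisfies a monic polynomial equation of degree $n$ with constant coefficients. Consequently the closed subspaces
$$\sH'=\{f: A_0^jf\in\sH_+\text{ for }0\le j<n\},\qquad\sH''=\sum_{0\le j<n}A_0^j\sH_+$$
are $A_0$-invariant. They satisfy
$$\zeta^n\sH_+\subset\sH'\subset\sH_+\subset\sH''\subset\zeta^{-n}\sH_+.$$
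As $A_0$ is self-adjoint, $F=\sH''\ominus\sH'$ is invariant too, and $\dim F\le2n^2$.

The projection $\Pi_t$ is the identity on $\sH'$ and zero on $(\sH'')^\perp$. On $F$ it is the projection onto $\ee^{tA_0/2}(F\cap\sH_+)$, and therefore
$$2\dot\Pi_t=(1-\Pi_t)A_0\Pi_t+\Pi_tA_0(1-\Pi_t).$$
It follows that \eqref{HS} is the derivative of $\tr_F(A_0\Pi_t)$. This trace is bounded in absolute value by $2n^2\|A_0\|_{\rm op}$, and $\|A_0\|_{\rm op}$ is at most a constant times $N$.
\end{proof}

\subsection{Compactness}
We deduce that on an almost critical path of high energy, most of the energy is kinetic.

\begin{proposition}\label{virial}
For every $w_1>0$ there are $\delta\in(0,1)$ and $C>0$ such that every path with $W(x(0))\le w_1$ and $\|\varepsilon\|\le\delta$ satisfies $V\le\frac12K+C$. On such a path, $K\le2(\sS+C)$.
\end{proposition}
\begin{proof}
The set $\{N=1,\ \osc=0\}$ of pairs $(H,\beta)$ is compact. By Lemma \ref{iso} there is an $\ell>0$ such that $\int_0^\ell\frac14|\beta|^2\,\dd t\le\ell/20$ for every solution of \eqref{red} starting in this set. By compactness and Gronwall's inequality, there is then an $\eta>0$ with the following property. If $(H,\beta,\varepsilon)$ satisfies \eqref{pert} on $[0,\ell]$, and if
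\begin{equation}\label{near}
|N(0)-1|\le\eta,\qquad\osc(H(0),\beta(0))\le\eta,\qquad\int_0^\ell|\varepsilon|\,\dd t\le\eta,
\end{equation}
then $\int_0^\ell\frac14|\beta|^2\,\dd t\le\ell/10$.

Now take a path as in the statement, and put $N_0=N(0)$. By \eqref{Ndot},
$$\ee^{-\kappa\delta}N_0\le N\le\ee^{\kappa\delta}N_0.$$
Equations \eqref{pert} give
$$\dot A=[B-\tfrac12A,A]+\zeta^{-1}[\varepsilon,\beta]+\zeta[\varepsilon,\beta]^*,$$
where $B-\frac12A$ is skew-Hermitian. So over $[0,1]$ the eigenvalues of $A(\zeta)$ move by at most a constant times $\int_0^1|\varepsilon||\beta|\,\dd t$. At $t=0$ their oscillation in $\zeta$ is at most a constant times $|\beta(0)|$. Hence, for all $t$,
$$\osc(H(t),\beta(t))\le C'(\delta N_0+\sqrt{w_1}),$$
with $C'$ depending only on $\gf$ and the representation.

The rescaled triple $s\mapsto N_0^{-1}(H,\beta,\varepsilon)(t_0+s/N_0)$ again satisfies \eqref{pert}, and rescaling preserves the $L^1$-norm of $\varepsilon$. If $\delta$ is small and $N_0$ is large, it satisfies \eqref{near} whenever $[t_0,t_0+\ell/N_0]\subset[0,1]$. So the mean of $W$ over any such interval is at most $N_0^2/10$. At most $2N_0/\ell$ of these intervals cover $[0,1]$, and thus $V\le N_0^2/5$.

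Decreasing $\delta$ if necessary, we have
$$\tfrac12\|H\|^2=\int_0^1N^2\,\dd t-V\ge\bigl(\ee^{-2\kappa\delta}-\tfrac15\bigr)N_0^2\ge\tfrac12N_0^2.$$
Since $\|v\|\ge\|H\|-\delta$, it follows that $K\ge\frac25N_0^2\ge2V$ once $N_0$ exceeds a fixed constant. For the remaining paths, $V\le\ee^{2\kappa\delta}N_0^2$ is bounded.
\end{proof}

\begin{corollary}\label{PalS}
For all $\beta_0\neq0$ and $x_0,x_1\in X$, the functional $\sS$ satisfies the Palais--Smale condition on $\sP(x_0,x_1)$.
\end{corollary}
\begin{proof}
Take a sequence on which $\sS$ is bounded and $\|\varepsilon\|\to0$, and lift the paths with a common initial point. By Proposition \ref{virial}, $K$ is bounded. So the paths stay in a compact subset of $X$, and $\sup|\dot H|$ and $\|H\|$ are bounded. Along a subsequence $H$ converges uniformly, so $v=H+\varepsilon$ converges in $L^2$. The paths then converge in $H^1$.
\end{proof}

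\section{Unstable solutions}

If $\beta_0$ is central, then $W$ is constant, and the unique solution in the orbit $(g,\beta_0)$ is a geodesic. In all other cases the hypothesis of stability is needed for uniqueness.

\begin{proposition}
If $\sT$ is stable and $\beta(0)$ is not central, then the fibre of $\Phi$ through $\sT$ contains a second point.
\end{proposition}
\begin{proof}
The path defined by $\sT$ is a non-degenerate local minimum of $\sS$. Choose $\xi\in\ii\gf$ not commuting with $\beta_0=\beta(0)$. After a change of sign, $W(G\ee^{R\xi})$ grows exponentially in $R$. A path which goes to $G\ee^{R\xi}$, stays there for time $1/3$ and then goes to the endpoint can be chosen with $K=O(R^2)$. So $\sS$ is unbounded below. By Corollary \ref{PalS}, the mountain pass theorem \cite{AR} gives another critical point.
\end{proof}

\subsection{Moving the endpoints}
The following is an adaptation of Bolle's deformation argument \cite{Bol}.

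\begin{proposition}\label{bolle}
Suppose that the critical values of $\sS$ on $\sP(x_0,x_1)$ are bounded above. Then there are constants $a_0,c\ge1$ with the following property. For $a\ge a_0$, every continuous map from a sphere to $\{x\in\sP(o,o):\sS(x)\le a^2\}$ extends to a map from the ball to $\{x\in\sP(o,o):\sS(x)\le(a+c)^2\}$.
\end{proposition}
\begin{proof}
Let $c_0(\theta)$ and $c_1(\theta)$ be the geodesics with $c_j(0)=o$ and $c_j(1)=x_j$. Put $\sP_\theta=\sP(c_0(\theta),c_1(\theta))$ and $\sP_\theta^a=\{x\in\sP_\theta:\sS\le a^2\}$. The disjoint union of the $\sP_\theta$, $\theta\in\R$, is a complete Hilbert manifold for the metric $\dd\theta^2+\|\dot\xi\|^2$. All constants below are uniform for $\theta\in[0,1]$.

Lift $\partial/\partial\theta$ to a vector field $\Xi$ on this manifold, by taking for $\xi$ the affine function of $t$ with boundary values $c_0'(\theta)$ and $c_1'(\theta)$. Then $\|\dot\xi\|$ is bounded. Where $\sS\ge0$ we have $V\le K$, and \eqref{dS} and \eqref{Nmax} give
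$$|\dd\sS(\Xi)|\le C_1\sqrt{1+\|\varepsilon\|^2}\,\sqrt{1+K}.$$
Take $\delta$ from Proposition \ref{virial}, with $w_1=\max_{[0,1]}W\circ c_0$. Put $C_2=C_1(1+\delta^{-2})$ and
$$Z_\pm=\pm\Xi-C_2\frac{\sqrt{1+K}}{\sqrt{1+\|\varepsilon\|^2}}\grad\sS,$$
where the gradient is taken along $\sP_\theta$. The norm of $Z_\pm$ is $O(\sqrt{1+K})$. Since $|\dd K(\xi)|\le\sqrt{2K}\,\|\dot\xi\|$, the quantity $K$ grows at most exponentially along the integral curves. By completeness, these curves exist as long as $\theta\in[0,1]$.

Where $\sS\ge1$ we have
$$\dd\sS(Z_\pm)\le\frac{\sqrt{1+K}}{\sqrt{1+\|\varepsilon\|^2}}\Bigl(C_1(1+\|\varepsilon\|^2)-C_2\|\varepsilon\|^2\Bigr).$$
This is non-positive if $\|\varepsilon\|\ge\delta$. If $\|\varepsilon\|\le\delta$, it is $O(\sqrt{\sS})$ by Proposition \ref{virial}. So $\dd\sqrt\sS(Z_\pm)\le c/2$ wherever $\sS\ge1$, for some constant $c\ge1$. For $a\ge1$, the two flows therefore define maps
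$$F^+_\theta:\sP_0^a\to\sP_\theta^{a+c/2},\qquad F^-_\theta:\sP_\theta^{a+c/2}\to\sP_0^{a+c},$$
which depend continuously on $\theta$ and are the inclusions for $\theta=0$.

Choose $a_0\ge1$ with $a_0^2$ above all critical values on $\sP_1$. By Corollary \ref{PalS}, the gradient flow deforms any compact subset of $\sP_1$ into $\sP_1^{a+c/2}$ while fixing the points already there, provided that $a\ge a_0$. As $\sP_1$ is contractible, every sphere in $\sP_1^{a+c/2}$ is null-homotopic in that set.

If $f$ is a sphere in $\sP_0^a$, then $F_1^-F_1^+f$ is therefore null-homotopic in $\sP_0^{a+c}$. The maps $F_\theta^-F_\theta^+f$ join it to $f$ within the same set.
\end{proof}

\subsection{Semisimple orbits}
We need the Borsuk--Ulam theorem for the circle \cite{FHR}, in the following form. Let $S^1$ act on $\C^d$ by scalars, and linearly on $\C^{d'}$ with no non-zero fixed vector, where $d'<d$. If $O\subset\C^d$ is a bounded invariant open neighbourhood of $0$, then every continuous equivariant map $\partial O\to\C^{d'}$ has a zero.

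\begin{theorem}\label{thmC}
If $\beta_0\in\gf^\C$ is semisimple and not central, then for every $g\in G^\C$ the fibre $\Phi^{-1}(g,\beta_0)$ is infinite. More precisely, the action $\sS$ is unbounded above on it.
\end{theorem}
\begin{proof}
Right translation on $X$ replaces $\beta_0$ by any of its conjugates and moves the endpoints. We may thus assume that $\beta_0\in\mathfrak t^\C$, for a Cartan subalgebra $\mathfrak t\subset\gf$, provided that we allow arbitrary endpoints $x_0,x_1$. Suppose that the critical values on $\sP(x_0,x_1)$ are bounded above, and take $a_0,c$ from Proposition \ref{bolle}. Write $\sP=\sP(o,o)$.

\smallskip
\emph{Step 1: a circle action.}
Let $\mathfrak l\subset\gf$ be the centraliser of $\beta_0$. Choose positive roots for which a generic real combination of the real and imaginary parts of $\beta_0$ is dominant. The roots of $\mathfrak l$ are then those spanned by the simple roots vanishing on $\beta_0$. Take $z\in\mathfrak t$ on which these simple roots vanish and all other simple roots take the value $\ii$.

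Right translation by $\ee^{-\vartheta z}$ is an isometric action of $S^1=\R/2\pi\mathbb Z$ on $X$. It preserves $W$, and so it acts on $\sP$ preserving $\sS$. Under $X\cong\ii\gf$ it is the linear action of $\Ad_{\ee^{\vartheta z}}$. We have $\ii\gf=\ii\mathfrak l\oplus\mathfrak m$, where $\mathfrak m\cong\C^m$, $m\geq1$, has no non-zero fixed vector. Let ${\rm pr}:X\to\mathfrak m$ be the projection.

The fixed set is $Y={\rm pr}^{-1}(0)$, and on it $W$ has the constant value $w_0=W(o)$. By \eqref{gradW},
\begin{equation}\label{growth}
W(x)\le w_0\,\ee^{2\kappa\,{\rm dist}(x,Y)}.
\end{equation}

\smallskip
\emph{Step 2: equivariant families of small action.}
Let $\lambda$ be a simple root with $\lambda(\beta_0)\ne0$. For $w\in\C$ put $\xi(w)=we_\lambda+\bar we_\lambda^*$; this map is equivariant. In the $\mathfrak{sl}_2$ of $\lambda$, the coroot is a sum of two eigenvectors of $\ad\xi(1)$ with opposite non-zero eigenvalues. So $\beta_0$ has a component with positive eigenvalue, and $W(G\ee^{\xi(w)})$ grows exponentially in $|w|$.

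Choose non-zero smooth real functions $f_1,f_2,\dots$ with disjoint supports in $(0,1)$. Define compatible equivariant maps $\iota:\C^d\to\sP$ by
$$\iota(w)(t)=G\exp\xi\Bigl(\sum_{j=1}^dw_jf_j(t)\Bigr).$$
On the support of each $f_j$ the path stays on one geodesic through $o$. Hence $K(\iota(w))$ is quadratic in $w$, and $\sS(\iota(w))\to-\infty$ as $|w|\to\infty$ in $\C^d$.

We claim that there are continuous equivariant maps $\gamma_d:\C^d\to\sP$, equal to $\iota$ outside a compact set, such that
\begin{equation}\label{upper}
\sS\circ\gamma_d\le(a_0+cd)^2.
\end{equation}
For $\gamma_0$ take the constant path. Given $\gamma_d$, choose $R$ so large that for $|w|\ge R$ we have $\gamma_d=\iota$ on $\C^d$ and $\sS\circ\iota\le0$ on $\C^{d+1}$. Consider the half-ball
$$B^+=\{w\in\C^d\times[0,\infty):|w|\le R\}.$$
Map its flat face by $\gamma_d$ and its hemisphere by $\iota$. Proposition \ref{bolle} extends this map over $B^+$, with $\sS\le(a_0+c(d+1))^2$.

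The ball of radius $R$ in $\C^{d+1}$ is the quotient of $S^1\times B^+$ under multiplication. Identifications occur only over the flat face, where our map is already equivariant. So the map extends equivariantly to the ball. Together with $\iota$ outside the ball, it defines $\gamma_{d+1}$.

\smallskip
\emph{Step 3: a lower bound.}
Fix an integer $l\ge2$, and put $d=ml$ and $\Lambda=2cm$. For $x\in\sP$ let
$$L(x)=\int_0^1(1+|\dot x|)\,\dd t,\qquad\text{so that}\qquad K(x)\ge\tfrac12(L(x)-1)^2.$$
Define $0<t_1(x)<\dots<t_{l-1}(x)<1$ by $\int_0^{t_j}(1+|\dot x|)\,\dd t=jL(x)/l$. These functions are continuous and invariant. Hence
$$E(x)=\bigl({\rm pr}\,x(t_1),\dots,{\rm pr}\,x(t_{l-1})\bigr)\in\mathfrak m^{l-1}$$
is continuous and equivariant. If $E(x)=0$, then $x$ stays within distance $L(x)/l$ of $Y$.

The set $O=\{w\in\C^d:L(\gamma_d(w))<\Lambda l\}$ is open and invariant. It is bounded, because $L(\iota(w))\to\infty$ as $|w|\to\infty$. There are two cases.
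\begin{itemize}
\item If $0\notin O$, put $x=\gamma_d(0)$. This path is fixed by $S^1$, so it lies in $Y$. Thus $V(x)=w_0$ and $L(x)\ge\Lambda l$.
\item If $0\in O$, then since $m(l-1)<d$, the map $E\circ\gamma_d$ has a zero on $\partial O$. The corresponding path $x$ has $L(x)=\Lambda l$, and $V(x)\le w_0\ee^{2\kappa\Lambda}$ by \eqref{growth}.
\end{itemize}
In both cases, \eqref{upper} yields
$$\tfrac12(2cml-1)^2-w_0\ee^{2\kappa\Lambda}\le\sS(x)\le(a_0+cml)^2.$$
As $\Lambda$ does not depend on $l$, this is false for large $l$.
\end{proof}

Combining the three theorems, we obtain the following answer to the question of \cite{BRR}.

\begin{corollary}
For every non-abelian compact connected $G$, the map $\Phi:\sM\to{\rm T}^*G^\C$ is not surjective, but it has infinite fibres over a dense open set. Each fibre contains at most one spacelike solution. In type {\rm A}, each fibre contains at most one stable solution.
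\end{corollary}

\begin{remark}
Two questions are left open.

1. We have not decided whether $\Phi$ is injective on all of $\Mst$ when $\gf$ has a simple ideal not of type A. By Theorem \ref{thmA} it would suffice to show that stable solutions are spacelike. The proof of Proposition \ref{typeA} does not carry over, because $u-1$ need not lie in $\gf^\C\oplus\C$.

2. If $\beta_0$ is not semisimple and the hypothesis of Theorem \ref{thmB}(i) fails, then the fibre can be empty, as part (ii) of that theorem shows. We do not have a criterion for this to happen.
\end{remark}

\end{document}
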